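\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ex}[prop]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ten}{\mathbin{\otimes}}
\newcommand{\cu}{\mathord{\epsilon}}
\newcommand{\cm}{\mathord{\Delta}}
\newcommand{\C}{\mathord{\mathcal{C}^{\infty}}}
\newcommand{\Cc}{\mathord{\mathcal{C}^{\infty}_{c}}}
\newcommand{\Univ}{\mathord{\mathscr{U}}}
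\newcommand{\End}{\operatorname{End}}

\title{Mirrors and the structure of cocommutative Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Cartier-Gabriel-Kostant theorem for cocommutative Hopf
algebroids over a manifold which need not be generated by grouplike and
primitive elements. The missing generators are divided differences along
the mirrors of finite Coxeter groups. In particular, we classify all
cocommutative complex Hopf algebroids of finite rank. The proof rests on
a linearization theorem: every smooth partition of a manifold into finite
sets comes from an orbifold groupoid.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Cartier, Gabriel and Kostant, a cocommutative complex
Hopf algebra is a twisted tensor product $\Gamma\ltimes U(\fg)$ of a
group and an enveloping algebra \cite{Car07}. Cocommutativity is the only
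hypothesis: the existence of enough grouplike and primitive elements is
part of the conclusion. We ask what cocommutativity implies when the
scalars are replaced by the smooth functions on a manifold $M$.

Three structure theorems are known in this setting. Mr\v{c}un
\cite{Mrc07} identified the locally grouplike Hopf algebroids with the
convolution algebras of \'etale Lie groupoids. Moerdijk and Mr\v{c}un
\cite{MoMrc10} identified the cocomplete graded projective ones with the
enveloping algebras of projective Lie-Rinehart algebras. Kali\v{s}nik and
Mr\v{c}un \cite{KalMrc13} characterized the twisted tensor products of
\'etale groupoids and bundles of Lie algebras. They assume that each
stalk is free, over the algebra generated by the functions and the
primitive elements, with a basis of grouplike elements. Over a field
there is an earlier theorem of Nichols \cite{Nic85}. The hypotheses of
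the three theorems all prevent distinct germs of grouplike elements from
taking the same value at a point.

Cocommutativity does not prevent this. Let $r$ be the reflection of the
real line. The functions and the divided difference
$\partial=x^{-1}(1-r)$ generate a cocommutative Hopf algebroid of rank
two, with
\[
\cm(\partial)=\partial\ten1+1\ten\partial-x\,\partial\ten\partial\;.
\]
It has no nonzero primitive elements, and its grouplike elements $1$ and
$r$ meet at the origin and do not generate it. This is the simplest of
the nil-Hecke algebras \cite{BGG73,Dem73}, whose comultiplication goes
back to Kostant and Kumar \cite{KoKu86}.

In this paper we show that Coxeter groups account for all collisions of
finitely many grouplike elements. We define a twisted tensor product for
an \'etale Lie groupoid $G$, a system $W$ of finite reflection subgroups
of its isotropy groups, and a Lie algebroid $\cL$ on the local quotients
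of $M$ by these subgroups. The anchor of $\cL$ is arbitrary. In Theorem
\ref{theo_main} we prove that a locally free cocommutative complex Hopf
algebroid $A$ is of the form
\[
A\cong(G,W)\ltimes\Univ(\cL)
\]
if and only if it is tame and graded projective. Both conditions concern
only the underlying coalgebra. The first asks that each component of a
stalk be cocomplete over a subcoalgebra of finite rank, and the second
extends the hypothesis of \cite{MoMrc10}. Both hold automatically if $M$
is a point, which gives back the classical theorem. They also hold
automatically if the irreducible components of the fibers of $A$ are
finite dimensional. In finite rank the classification is therefore
unconditional. In infinite rank tameness cannot be omitted (Example
\ref{ex_main}), and we do not classify the Hopf algebroids which are not
tame.

The main difficulty is that no groupoid of diffeomorphisms is given. The
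grouplike elements of the fibers solve polynomial equations with smooth
coefficients, and such solutions are in general neither smooth nor single
valued. We overcome this with Theorem \ref{theo_partition}: if $M$ is
partitioned into weighted finite sets, and averaging over them preserves
smooth functions, then they are the orbits of an orbifold groupoid. The
closest results we know are those of Lange \cite{Lan20} and of Mendes and
Radeschi \cite{MeRa20}, where the finite sets are assumed to be
equidistant for a Riemannian metric. Here no metric is given, and its
place is taken by G\aa rding's theory of hyperbolic polynomials. The
theorem also applies beyond the cocommutative case. For example, the
invariants of any finite dimensional Hopf algebra acting on the smooth
functions on a simply connected manifold are the invariants of a finite
group (Corollary \ref{cor_galois}).

\section{Preliminaries}

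Let $k$ be $\RR$ or $\CC$, and let $M$ be a second countable Hausdorff
manifold. We write $\cO$ for the sheaf of smooth $k$-valued functions on
$M$, and $R=\Cc(M)$ for its compactly supported sections. Every nonzero
$k$-algebra homomorphism from $R$ or from $\C(M)$ to $\CC$ is the
evaluation at a point of $M$. The local rings $\cO_x$ are reduced, and
they are henselian by the implicit function theorem. A germ is a
non-zero-divisor exactly when its zero set is nowhere dense. By inverting
all such germs we obtain a sheaf of algebras $\cK\supset\cO$.

We identify a locally unital $R$-module $\fM$ with the sheaf of
$\cO$-modules of which it is the module of compactly supported sections.
Its stalk at $x$ is denoted by $\fM_x$, and its fiber by
$\fM(x)=k\ten_{\cO_x}\fM_x$. As in \cite{KalMrc13}, the module is {\em
locally free} if all its stalks are free. Recall that projective modules
over a local ring are free.

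An \'etale Lie groupoid $G$ over $M$, with source $s$ and target $t$, is
not assumed to be Hausdorff or second countable. An arrow $g$ from $y$ to
$x$ determines a germ of a diffeomorphism, and hence an isomorphism
$\cO_y\ra\cO_x$, $g(f)=f\circ g^{-1}$.

An {\em $R/k$-bialgebra} is a $k$-algebra $A\supset R$ with local units
in $R$, together with a left $R$-coalgebra structure $(\cm,\cu)$ which
extends that of $R$ and satisfies
\[
\sum a_1f\ten a_2=\sum a_1\ten a_2f\;,\quad
\cm(ab)=\cm(a)\cm(b)\;,\quad \cu(ab)=\cu(a\cu(b))
\]
for $a,b\in A$ and $f\in R$, where $\cm(a)=\sum a_1\ten a_2$. It acts on
$R$ by the {\em anchor} $a(f)=\cu(af)$, and we have
\begin{equation}\label{eq_right}
af=\sum\cu(a_1f)\,a_2\;.
\end{equation}
We call $A$ a {\em Hopf algebroid} if the Galois map
\[
\beta\!:A\ten^{rl}_RA\ra A\ten_RA\;,\qquad
a\ten b\mapsto\sum a_1\ten a_2b\;,
\]
is bijective \cite{Sch00}. Here $\ten^{rl}$ uses the right action on the
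first factor, while all other tensor products use the left actions. We
use this condition in place of the antipode of \cite{KalMrc13}. The
twisted tensor products of that paper satisfy it.

{\em From now on, Hopf algebroids are assumed to be cocommutative and
locally free, with pointed fibers $A(x)$.} The last condition is automatic
for $k=\CC$. For $k=\RR$ it is needed already when $M$ is a point.

Let $H$ be a projective cocommutative coalgebra over a commutative ring.
The dual algebra $H^*$ acts on $H$ by
$\varphi\cdot a=\sum\varphi(a_1)a_2$. For a submodule $C\subset H$, let
$C^{(n)}$ be the kernel of the iterated comultiplication
$H\ra(H/C)^{\ten(n+1)}$. We say that $H$ is {\em cocomplete over $C$} if
$H=\bigcup_nC^{(n)}$. If $C$ is a subcoalgebra and a direct summand of
the module $H$, this means that the ideal $C^\perp\subset H^*$ acts
locally nilpotently. In that case
\begin{equation}\label{eq_reduced}
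\text{every grouplike element of $K\ten H$ lies in $K\ten C$}
\end{equation}
for any reduced commutative algebra $K$ over the base ring. Indeed, a
grouplike element is a homomorphism $H^*\ra K$ which sends $C^\perp$ to
nilpotent elements.

\begin{prop}\label{prop_components}
Let $A$ be a Hopf algebroid and $x\in M$.
\begin{enumerate}
\item [(i)] The stalk $A_x$ is a direct sum of free subcoalgebras $A_g$,
indexed by the grouplike elements $g$ of $A(x)$. The fiber of $A_g$ is
the irreducible component of $g$.
\item [(ii)] Each $g$ has a source $y\in M$, given by $gf=f(y)g$, and
$A_g$ is a right $\cO_y$-module. For $h$ grouplike in $A(y)$ we have
$A_gA_h\subset A_{gh}$.
\item [(iii)] Let $K$ be a commutative $\cO_x$-algebra and
$\gamma\in K\ten A_g$ a grouplike element. Make $K$ an $\cO_y$-algebra by
$s_\gamma(f)=\cu(\gamma f)$. Then left multiplication by $\gamma$ is an
isomorphism of $K$-coalgebras $K\ten_{\cO_y}A_y\ra K\ten_{\cO_x}A_x$.
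\end{enumerate}
\end{prop}
\begin{proof}
(i) By expanding the first factor of $\cm(a)$ in a basis we see that the
cyclic module $A_x^*\cdot a$ is finitely generated over $\cO_x$. As
$\cO_x$ is henselian, the finite algebra $A_x^*/\mathrm{Ann}(a)$ is a
product of local rings. Hence $A_x$ is the direct sum of its
localizations at the maximal ideals of $A_x^*$. The nonzero summands are
free subcoalgebras, and their fibers are the irreducible components of
$A(x)$.

(ii) By (\ref{eq_right}), right multiplication by $f$ is the action of
the functional $\sigma(f)\!:a\mapsto\cu(af)$, and $\sigma$ is
multiplicative. The character $f\mapsto\cu(gf)$ is the evaluation at a
point $y$. If $f(y)\neq0$, then $\sigma(f)$ acts invertibly on $A_g$, so
$A_g$ is a right $\cO_y$-module. The product is a map of coalgebras
$A_g\ten^{rl}A_h\ra A_x$ with free source. A grouplike element of the
complexified fiber of the source projects to $g$. By flatness of $A_h$ it
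lies in $g\ten A_h$, and so it equals $g\ten h$. The source is therefore
indecomposable, and it is mapped into $A_{gh}$.

(iii) The Galois map gives an isomorphism
$K\ten A_g\ten^{rl}A_y\ra K\ten A_g\ten A_x$ of left
$K\ten A_g$-comodules. Restrict it to the elements $z$ whose coaction is
$\gamma\ten z$. Since $A_y$ and $A_x$ are flat, these form the submodules
$K\gamma\ten^{rl}A_y$ and $K\gamma\ten A_x$.
\end{proof}

We call the $A_g$ the {\em components} of $A$. By (iii), for any $K$ the
grouplike elements of the coalgebras $K\ten A_g$ form a groupoid, whose
objects are the homomorphisms $\cO_x\ra K$, $x\in M$. In particular, the
grouplike elements of the fibers form a groupoid over the set $M$, with
units $1_x$.

We say that $A$ is {\em tame} if each component is cocomplete over a
subcoalgebra which is a direct summand of finite rank. The {\em
coradical} $A_x^{(0)}$ consists of the elements of $A_x$ which become
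linear combinations of grouplike elements of $A_x$ after multiplication
by a non-zero-divisor. Put $A_x^{(n)}=(A_x^{(0)})^{(n)}$. We say that $A$
is {\em graded projective} if all the modules $A_x^{(n+1)}/A_x^{(n)}$ are
projective.

We will use the following theorem of Moerdijk and Mr\v{c}un
\cite{MoMrc10}. Let $D$ be a cocommutative $I/k$-bialgebra over a unital
commutative algebra $I$. If $D$ is cocomplete over $I$ and all
$I^{(n+1)}/I^{(n)}$ are projective, then $D$ is the enveloping algebra
$\Univ(I,L)$ of its Lie-Rinehart algebra $L$ of primitive elements. Over
singular rings, the conclusion can fail without the second hypothesis
\cite{KrMa24}.

\section{Convolution Hopf algebroids with mirrors}

\subsection{\'Etale groupoids with mirrors}\label{sub_mirrors}

A {\em mirror structure} on an \'etale Lie groupoid $G$ over $M$ is a
family $W$ of finite subgroups $W_x$ of the isotropy groups such that
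\begin{enumerate}
\item [(a)] $W_x$ acts faithfully on $T_xM$, as a group generated by
reflections,
\item [(b)] $gW_yg^{-1}=W_x$ for every arrow $g$ from $y$ to $x$, and
\item [(c)] $\bigcup_xW_x$ is open in $\{g\in G\,|\,s(g)=t(g)\}$.
\end{enumerate}
For example, one may take all $W_x$ trivial. If $G$ is proper and
effective, one may take for $W_x$ the group generated by all the
reflections at $x$.

By Bochner's theorem, $W_x$ acts linearly in a suitable chart. For a
reflection $r\in W_x$ with mirror $\{\alpha_r=0\}$, where $\alpha_r$ is
linear, the {\em divided difference} $\partial_r=\alpha_r^{-1}(1-r)$
preserves $\cO_x$ by Hadamard's lemma. Let $N_x$ be the subalgebra of the
skew group algebra $\cK_xW_x$ generated by $\cO_x$ and all the
$\partial_r$. It acts faithfully on $\cO_x$. We write
\[
\cI_x=\cO_x^{W_x}\;,\qquad e_x=|W_x|^{-1}\sum_{w\in W_x}w\in N_x\;,
\]
and we omit the index $x$ when the point is fixed.

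The algebra $P$ of polynomials in the chart is free of rank $|W|$ over
$P^W$, and the matrix algebra $\End_{P^W}(P)$ is generated by $P$ and the
divided differences \cite{Dem73,Hil82}. Since $\cO_x$ is a module over
this matrix algebra, we have $\cO_x=P\ten_{P^W}\cI$. Thus $\cO_x$ is free
over $\cI$ and $N=\End_{\cI}(\cO_x)$. Any $N$-module $\fM$ equals
$\cO_x\ten_{\cI}e\fM$. If $(f_i)$ is a basis of $\cO_x$ over $\cI$ with
dual basis $(\phi_i)$, then
\begin{equation}\label{eq_morita}
1=\sum_if_i\phi_i\;,\quad eN=\bigoplus_i\cI\phi_i\;,\quad
N=\bigoplus_i\cO_x\phi_i\;,\quad Ne=\cO_xe\;.
\end{equation}
The comultiplication of $\cK_xW$, for which the elements of $W$ are
grouplike, is given by
$\cm(\phi_i)=\sum_{j,l}\phi_i(f_jf_l)\,\phi_j\ten\phi_l$. Hence $N$ is a
coalgebra, dual to the local algebra $\cO_x\ten_{\cI}\cO_x$.

\subsection{The twisted tensor product}

A {\em Lie algebroid over $(G,W)$} is a $G$-equivariant sheaf $\cL$ of
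$\cO$-modules, with a $G$-invariant Lie-Rinehart structure on
$\cK\ten\cL$ whose anchor takes values in $\cK\ten TM$, such that for
every $x$
\begin{enumerate}
\item [(a)] $\cL_x$ has a basis of $W_x$-invariant elements, and
\item [(b)] $L_x=\cL_x^{W_x}$ is closed under the bracket and preserves
$\cI_x$.
\end{enumerate}
Thus $L_x$ is a germ of a Lie algebroid on the quotient by $W_x$, with an
anchor which need not be tangent to the walls. If $W$ is trivial and
$\cL$ is a vector bundle, we get the usual notion of a $G$-equivariant
Lie algebroid.

Let $\cU$ be the sheaf of enveloping algebras $\Univ(\cK,\cK\ten\cL)$.
Let $\cQ$ be the sheaf of left $\cU$-modules freely generated by the
sheaf of sections of $t\!:G\ra M$, so that
\[
\cQ_x=\bigoplus_{t(g)=x}\cU_x\,g\;.
\]
This is a sheaf of $\cK$-coalgebras in which the arrows are grouplike.
Its compactly supported sections form an algebra under the convolution
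$(ug)(u'g')=u\,g(u')\,gg'$. Let $H_x\subset\cU_xW_x$ be the subalgebra
generated by $N_x$ and $L_xe_x$, and put
\[
\cA_x=\sum_{t(g)=x}H_x\,g\subset\cQ_x\;.
\]

\begin{prop}\label{prop_product}
The modules $\cA_x$ are the stalks of a subsheaf of $\cQ$. Its compactly
supported sections form a tame and graded projective Hopf algebroid.
\end{prop}
\begin{proof}
Fix $x$ and put $D=\Univ(\cI,L)$. By the PBW-theorem \cite{Rin63}, the
ordered monomials $X^J$ in a basis of $L$ form a basis of $D$ over $\cI$
and of $\cU_x$ over $\cK_x$. As $D$ commutes with $e$, it follows from
(\ref{eq_morita}) that
\[
H=\cO_xDeN=\bigoplus_{J,i}\cO_xX^J\phi_i\;.
\]
The structure constants of $\cm(\phi_i)$ lie in $\cI$, so $H$ is a
coalgebra over $\cO_x$. Since $H/N$ is free, the submodule $N^{(n)}$ can
be computed over $\cK_x$, and it is spanned by the $X^J\phi_i$ with
$|J|\leq n$. Hence $H$ is cocomplete over $N$ with free quotients, and
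its fiber is pointed irreducible. By (\ref{eq_reduced}), the coradical of
$H$ is $N$. The stalk $\cA_x$ is the direct sum of the $Hg$, taken over
the cosets $W_xg$.

We have $gH_yg^{-1}=H_x$, so the sections of $\cQ$ with all germs in
$\cA$ are closed under convolution. To see that $\cA$ is a subsheaf, it
is thus enough to check that the germs of $\partial_r$ and of $Xe_x$,
$X\in L_x$, at a point $p$ near $x$ lie in $\cA_p$. The stabilizer $W'$
of $p$ in $W_x$ is a subgroup of $W_p$, by the openness of the mirror
structure. This settles the case of $\partial_r$. The germ of $Xe_x$ is a
linear combination of elements $Xe'g$, where $e'$ is the average of $W'$.
Using (\ref{eq_morita}) at the point $p$ we get
\begin{equation}\label{eq_nearby}
Xe'=\sum_iX\,e'(f_i)\,\phi_i
=\sum_i\big(X(e'(f_i))+e'(f_i)X\big)\phi_i\;.
\end{equation}
Here $X\in\cO_pL_p$. Moreover, $e'(f_i)$ is a germ of a $W_x$-invariant
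function, hence a smooth function of the basic polynomial invariants of
$W_x$ \cite{Sch75}. The derivatives of these invariants along $X$ are
smooth near $x$, so $X(e'(f_i))\in\cO_p$. Therefore $Xe'\in H_p$.

The bialgebra axioms are inherited from $\cQ$. To prove that the Galois
map is bijective, it suffices to consider
$H\ten^{rl}\cA_x\ra H\ten\cA_x$. If we filter $H$ by the $N^{(n)}$, the
associated graded map is a direct sum of copies of the Galois map
$N\ten^{rl}\cA_x\ra N\ten\cA_x$. Since
$\cA_x=\cO_x\ten_{\cI}e\cA_x$, the latter is the identity of
$N\ten_{\cI}e\cA_x$.
\end{proof}

We call this Hopf algebroid the {\em twisted tensor product} and denote
it by
\[
(G,W)\ltimes\Univ(\cL)\;.
\]
For $\cL=0$ we obtain the {\em nil-Hecke algebroid} $\cN(G,W)$.

\begin{ex}\label{ex_main}\rm
(1) If $W$ is trivial, then $\cN(G,W)=\Cc(G)$. If in addition $\cL$ is a
bundle of Lie algebras, the twisted tensor product is that of
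\cite{KalMrc13}.

(2) Let $G$ be the action groupoid of the reflection $r$ of $\RR$, with
$W_0=\{1,r\}$. Then $\cN(G,W)$ is the example from the introduction. The
vector field $x^{-1}d/dx$ spans a Lie algebroid over $(G,W)$. By
(\ref{eq_nearby}) with $e'=1$, the twisted tensor product contains $d/dx$
locally, and hence the Dunkl operators $d/dx+c\,\partial$.

(3) Let $M=\RR^2$ with coordinates $(h,x)$, and let $g$ be the shift of
$x$ by $h$. The difference quotient $\nabla=h^{-1}(g-1)$ preserves $R$.
The algebra $k[h][\nabla,g^{-1}]$ is a cocommutative Hopf algebra over
$k[h]$, with basis $g^{-\lfloor j/2\rfloor}\nabla^j$, $j\geq0$. Its smash
product with $R$ over $k[h]$ is a Hopf algebroid. On the line $h=0$ all
the powers of $g$ lie in one component. They are linearly independent, so
by (\ref{eq_reduced}) this Hopf algebroid is not tame.
\end{ex}

\section{Smooth partitions}

A {\em smooth partition} of degree $m$ of a manifold $M$ assigns to each
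$p\in M$ a sum $\nu_p$ of $m$ Dirac measures, not necessarily distinct,
in such a way that
\begin{enumerate}
\item [(a)] the support $[p]$ of $\nu_p$ contains $p$, and $\nu_q=\nu_p$
for all $q\in[p]$, and
\item [(b)] the function $Ef(p)=\frac1m\int f\,d\nu_p$ is smooth for
every smooth $f$.
\end{enumerate}
In the terminology of \cite{BuRe02}, the operator $mE$ is a Frobenius
$m$-homomorphism. We call $[p]$ the {\em class} of $p$. A function is
{\em invariant} if it is constant on the classes, so $E$ is a projection
onto the invariant functions. A {\em branch} is a smooth map $w$ from an
open subset of $M$ to $M$ such that $w(p)\in[p]$ for all $p$.

By (b), the measure $\nu_p$ depends continuously on $p$. If
$\nu_p=\sum_jm_j\delta_{p_j}$ with distinct $p_j$, then $[p]$ has
arbitrarily small open neighbourhoods $U=\coprod_jU_j$ which are unions
of classes and satisfy $\nu_q(U_j)=m_j$ for $q\in U$. Choose charts
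centered at the $p_j$. The function $E(|\cdot|^2)$ is smooth and
nonnegative and it vanishes on $[p]$. It is therefore $O(|q|^2)$, which
gives
\begin{equation}\label{eq_lipschitz}
|q'|\leq c\,|q|\qquad\text{for $q$ near $[p]$ and $q'\in[q]$.}
\end{equation}

\begin{prop}\label{prop_branches}
Branches are local diffeomorphisms, and their germs form a groupoid. A
germ of a branch which fixes a point and has unipotent derivative there
is the identity.
\end{prop}
\begin{proof}
By (\ref{eq_lipschitz}), applied to the points $w(q)$ and $q$, a branch
$w$ is an immersion. Compositions and local inverses of branches are
branches. If $w$ fixes $p_1$ and $U$ is small, then $w$ permutes each of
the sets $[q]\cap U_1$. Hence $w^{m!}$ is the identity, and $w$ is linear
in a suitable chart.
\end{proof}

We will show that there are enough branches. Condition (b) alone does not
suffice for this, as the two-valued map $v\mapsto v\pm|v|v_0$ on $\RR^2$
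shows.

\subsection{Homogeneous partitions}

Let $V=\coprod_jV_j$ be a finite disjoint union of real vector spaces of
the same dimension. A function on $V$ is a homogeneous polynomial of
degree $d$ if it is one on each $V_j$. A smooth partition of $V$ is {\em
homogeneous} if $E$ preserves the homogeneous polynomials of each degree.

We need G\aa rding's monotonicity theorem \cite{Gar59,HaLa13}. Let
$P(\tau,v)$ be a homogeneous polynomial which is monic in $\tau$ and has
only real roots $\lambda_1(v)\leq\cdots\leq\lambda_m(v)$ for every real
$v$. Then
\begin{equation}\label{eq_garding}
\lambda_l(v+u)\leq\lambda_l(v)+\lambda_m(u)\qquad\text{for all $l$, $u$
and $v$.}
\end{equation}

\begin{prop}\label{prop_homogeneous}
Every germ of a branch of a homogeneous partition is linear. For each $i$
there are linear branches $w_1,\ldots,w_m$ on $V_i$ with
$\nu_v=\sum_l\delta_{w_l(v)}$ for all $v\in V_i$.
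\end{prop}
\begin{proof}
The average of a positive definite quadratic form is positive definite,
so there is an invariant Euclidean norm on $V$. Let $w$ be a branch from
an open subset of $V_i$ to $V_j$. Let $\ell$ be a linear form of norm one
on $V_j$, extended by zero to $V$. By Newton's identities,
\[
P(\tau,v)=\prod_{v'\in[v]}(\tau-\ell(v'))^{\nu_v(v')}
\]
is a homogeneous polynomial on $\RR\times V_i$. Its roots are real, and
$\lambda_m(u)\leq|u|$ because the norm is invariant. By
(\ref{eq_garding}), all the $\lambda_l$ are $1$-Lipschitz. On a dense
open subset of its domain, the smooth function $\ell\circ w$ locally
equals one of them. As $\ell$ is arbitrary, we get $\|dw\|\leq1$.

The same holds for the local inverses of $w$, so $w$ is a local isometry.
It is thus locally affine, and since it preserves the norm, it is locally
linear.

Choose a point of $V_i$ whose class has the largest possible number of
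elements. Near this point, each class meets each $U_j$ in a single point.
That point is the barycenter of $\nu_v|_{U_j}$, so it depends smoothly on
$v$. Hence $mEf=\sum_lf\circ w_l$ on an open subset of $V_i$, with linear
maps $w_l$. For polynomials $f$ this identity extends to all of $V_i$,
and polynomials separate the measures with finite support.
\end{proof}

\subsection{Linearization}

We reduce the general case to the homogeneous one by rescaling, a method
familiar from the linearization of proper Lie groupoids \cite{CrSt13}.

\begin{theo}\label{theo_partition}
Let $\nu$ be a smooth partition of $M$ of degree $m$. Near any point
there are branches $w_1,\ldots,w_m$ with $\nu_q=\sum_l\delta_{w_l(q)}$.
The germs of branches form an effective \'etale Lie groupoid whose source
map is a finite covering and whose orbits are the classes of $\nu$.
\end{theo}
\begin{proof}
Let $\nu_p=\sum_jm_j\delta_{p_j}$ with $p=p_1$. We prove the first
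assertion at $p$ by induction on $\max_jm_j$, for all manifolds at once.

{\em Step 1: coordinates.} Let $E_j$ be the averaging operator of the
restriction of $\nu$ to $U_j$. Its image consists of the restrictions of
the invariant functions on $U$. By (\ref{eq_lipschitz}), it induces a
projection of $T^*_{p_j}M$, and an invariant function which is critical
at one of the $p_j$ is critical at all of them. We can therefore choose
coordinates $(z,v)\in\RR^a\times V_j$ centered at $p_j$, such that $z$ is
an invariant map on $U$ and $E_jv=0$. If the spaces $V_j$ are zero, which
is the case if some $m_j$ equals $1$, we are done. We assume that they
are not, and we put $V=\coprod_jV_j$.

The invariant function $\rho=E(|v|^2)$ vanishes on $[p]$ and satisfies
$\rho\geq|v|^2/m$. For small $z$, the function $\rho(z,\cdot)$ is thus
strictly convex near $0\in V_j$, with a unique minimum point $q_j$. The
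class of $q_j$ meets every $U_i$ and preserves $z$ and $\rho$. Hence the
minimal values are equal, and this class consists exactly of the points
$q_i$. It follows that $v(q_j)=E_jv(q_j)=0$. So $\rho$ vanishes for
$v=0$, and as in (\ref{eq_lipschitz}) we obtain
\begin{equation}\label{eq_normal}
|v(q')|\leq c\,|v(q)|\qquad\text{for $q\in U$ and $q'\in[q]$,}
\end{equation}
after shrinking $U$.

{\em Step 2: rescaling.} Let
$\tilde U=\{(h,z,v)\in\RR\times\RR^a\times V\,|\,(z,hv)\in U\}$. For
$h\neq0$, transport $\nu$ to the slice of $\tilde U$ at level $h$, and
denote the resulting measures by $\tilde\nu$. The average of a
homogeneous polynomial $f$ of degree $d$ on $V$ is then
\begin{equation}\label{eq_moments}
F(h,z,v)=h^{-d}(Ef)(z,hv)\;.
\end{equation}
By (\ref{eq_normal}) we have $Ef=O(|v|^d)$, so $F$ is smooth on
$\tilde U$. Its $n$-th Taylor coefficient at $h=0$ is a homogeneous
polynomial in $v$ of degree $d+n$.

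As $h\ra0$, the supports of the measures $\tilde\nu$ stay bounded and
their moments converge. Hence $\tilde\nu$ extends continuously to
$\tilde U$, and condition (a) persists by continuity. For
$f\in\Cc(\tilde U)$, the sum $\sum_lf(h,z,v_l)$ is a smooth function on
$\RR^{1+a}\times\prod_jV_j^{m_j}$, invariant under a product of symmetric
groups. By the theorem of Schwarz \cite{Sch75} it is a smooth function of
finitely many polynomial invariants. These are polynomials in $h$, $z$
and the moments (\ref{eq_moments}). Thus $\tilde\nu$ is a smooth
partition of $\tilde U$. It preserves $h$ and $z$, and it is homogeneous
on each slice $\{(0,z)\}\times V$.

{\em Step 3: branches away from $v=0$.} Let $v\in V_1$ be nonzero. By
(\ref{eq_normal}), the class of $(0,0,v)$ contains none of the origins.
Its part in $V_j$ has mass $m_j$ and barycenter $0$, so it has at least
two points. The induction hypothesis therefore applies to $\tilde\nu$ at
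$(0,0,v)$.

Let $w_1^0,\ldots,w_m^0$ be the linear branches on $\{(0,0)\}\times V_1$
given by Proposition \ref{prop_homogeneous}. The $m$ branches of
$\tilde\nu$ near $(0,0,v)$ restrict to linear maps on this slice, hence
to the $w_l^0$ in some order. An extension of $w_l^0$ to a germ of a
branch of $\tilde\nu$ is unique. Indeed, two extensions differ by a
branch which preserves $h$ and $z$ and is the identity on the slice, so
Proposition \ref{prop_branches} applies. The local extensions thus glue.
By compactness, we obtain branches $\tilde w_l$, defined for small $h$
and $z$ and for $v\in\Omega=\{v\in V_1\,|\,\frac12<|v|<2\}$, with
$\tilde\nu=\sum_l\delta_{\tilde w_l}$.

{\em Step 4: the Taylor coefficients are polynomials.} Write one of these
branches as $(h,z,u(h,z,v))$, with $u$ in $V_j$, and let
$\sum_nh^nu_n(z,v)$ be the Taylor series of $u$ at $h=0$. We claim that
for each $z$ the map $u_n(z,\cdot)$ is a homogeneous polynomial of degree
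$n+1$.

The map $u_0(z,\cdot)$ is locally linear by Proposition
\ref{prop_homogeneous}. If $\dim V_1\geq2$, then $\Omega$ is connected,
so this map is linear. If $\dim V_1=1$, then on each half of $\Omega$ it
is one of the two isometries for an invariant norm. By continuity in $z$,
it is the same one on both halves.

Now fix $z$ and suppose that the claim holds for $u_0,\ldots,u_{n-1}$.
Let $W$ be the finite group of linear branches $V_j\ra V_j$ of the slice
at $z$. Any homogeneous $W$-invariant polynomial $f$ of degree $d$
extends to an invariant polynomial on this slice. The function $F$ of
(\ref{eq_moments}) then satisfies $F(0,z,v)=f(v)$ and
$F(h,z,u(h,z,v))=F(h,z,v)$. Consider the smooth vector field
$\xi=u_n\circ u_0^{-1}$ on $u_0(\Omega)$. By comparing the coefficients
of $h^n$ we see that $\xi(f)$ is a homogeneous polynomial of degree
$d+n$.

The differentials of the invariants span the cotangent space at every
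point of $\CC\ten V_j$ with trivial stabilizer. By Cramer's rule, $\xi$
is therefore a homogeneous rational vector field of degree $n+1$ which is
regular at all such points. Its polar hypersurface is thus a union of
complexified real mirrors of $W$. If $\dim V_j\geq2$, each of these meets
$u_0(\Omega)$ in a Zariski dense subset, along which $\xi$ is smooth. So
$\xi$ has no poles. If $\dim V_j=1$, then $\xi$ is a multiple of
$v^{n+1}$. This proves the claim.

{\em Step 5: conclusion.} Define $w(z,0)=(z,0)\in U_j$ and
\[
w(z,v)=\big(z,\,|v|\,u(|v|,z,v/|v|)\big)\qquad\text{for $v\neq0$.}
\]
For any $b$, the second component equals
$\sum_{n<b}u_n(z,v)+|v|^{b+1}\psi(|v|,z,v/|v|)$ with $\psi$ smooth. The
sum is smooth by Step 4, and the remainder is of class $C^b$. Hence $w$
is smooth. The $m$ maps $w_l$ obtained in this way satisfy
$\nu=\sum_l\delta_{w_l}$ near $p$, which completes the induction.

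Finally, on a dense open set any branch near $p$ locally agrees with one
of the $w_l$. It thus has the same $1$-jet at $p$ as one of them, and
hence the same germ by Proposition \ref{prop_branches}. For the same
reason, distinct germs at $p$ stay distinct nearby. This proves the
second assertion.
\end{proof}

Suppose that $M$ is connected and simply connected, and that the source
map of an \'etale groupoid over $M$ is a finite covering. Then the global
sections of this map form a finite group $F$, and the groupoid is
$F\ltimes M$.

\begin{cor}\label{cor_galois}
Let $M$ be connected, and let $B$ be a unital subalgebra of $\C(M)$.
Suppose that
\begin{enumerate}
\item [(i)] $\C(M)$ is a finitely generated projective $B$-module, or
\item [(ii)] $\C(M)$ is a module algebra over a finite dimensional Hopf
algebra $K$, not necessarily cocommutative or semisimple, and
$B=\C(M)^K$.
\end{enumerate}
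Then $B$ is the algebra of invariant functions of an effective \'etale
Lie groupoid whose source map is a finite covering. In case (i), its
isotropy groups are generated by reflections. If $M$ is simply connected,
then $B=\C(M)^F$ for a finite group $F$ of diffeomorphisms.
\end{cor}
\begin{proof}
In both cases we attach to $p\in M$ a $\C(M)$-module of constant finite
dimension $m$, on which each $b\in B$ acts by $b(p)$. In case (i) it is
$\C(M)\ten_Bk_p$, where $k_p$ denotes evaluation at $p$. In case (ii) it
is $K^*$, on which $\C(M)$ acts through the coaction followed by
evaluation at $p$. The composition factors of the complexified module are
points of $M$, and $p$ is one of them. Let $\nu_p$ be their sum.

The trace $mEf$ lies in $B$. In case (i) this is clear. In case (ii) it
follows from Skryabin's theorem that a reduced commutative
$K^*$-comodule algebra has invariant characteristic polynomials
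\cite{Skr04}. As the elements of $B$ are constant on $[p]$, we get
$\nu_q=\nu_p$ for $q\in[p]$. Thus $\nu$ is a smooth partition, the image
of $E$ is $B$, and Theorem \ref{theo_partition} applies.

In case (i), the algebra $\C(M)\ten_Bk_p$ is the product of the
coinvariant algebras of the isotropy groups at the points of $[p]$.
Taking $p$ generic, we see that $m$ is the degree of the source map.
Hence each coinvariant algebra has dimension equal to the order of the
group. By the Chevalley-Shephard-Todd theorem, the group is generated by
reflections.
\end{proof}

For polynomial algebras case (i) fails, as
$\CC[x^3-x]\subset\CC[x]$ shows. Case (ii) should be compared with the
theorems on the absence of quantum symmetry for semisimple Hopf algebras
\cite{EtWa14} and for compact quantum groups \cite{Gos20}.

\section{The structure of cocommutative Hopf algebroids}

\subsection{Grouplike elements}

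\begin{prop}\label{prop_local}
Let $A$ be a tame Hopf algebroid.
\begin{enumerate}
\item [(i)] Every component $A_g$ contains a grouplike element. For each
such element $\gamma$, the map $s_\gamma$ is induced by a germ of a
diffeomorphism.
\item [(ii)] The grouplike elements of $A_{1_x}$ form a finite group
$W_x$, which acts faithfully on $T_xM$ as a group generated by
reflections. The value of $w\in W_x$ at any of its fixed points $p$ near
$x$ is $1_p$.
\item [(iii)] The coradical of $A_{1_x}$ is a subalgebra isomorphic to
$N_x$. It is a direct summand, and $A_{1_x}$ is cocomplete over it.
\end{enumerate}
\end{prop}
\begin{proof}
{\em Step 1: a groupoid with finite fibers.} Let $g\in A(x)$ be grouplike
with source $y$. Let $U$ be the disjoint union of a small neighbourhood
of $x$ and a small neighbourhood of $y$, with two copies if $x=y$. In
each of the components $A_{1_x}$, $A_g$, $A_{g^{-1}}$ and $A_{1_y}$
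choose a subcoalgebra as in the definition of tameness. Choose bases of
these four subcoalgebras and represent them by elements $c_i$ of $A$. By
(\ref{eq_reduced}), we may assume that the two units are among the $c_i$.

The structure constants define a bundle of coalgebras $C$ over $U$, with
two summands over each half of $U$. Let $\Gamma$ be the space of
grouplike elements of its complexified fibers, with the proper projection
$t\!:\Gamma\ra U$. The formula $\sigma(f)(c_i)=\cu(c_if)$ defines a
homomorphism from $R$ to the sections of $C^*$. Any $\gamma\in\Gamma$
thus gives a nonzero character of $R$, which is a point $s(\gamma)$ of
$M$. Notice that this point is real, even though we allow complex
coefficients for $\gamma$. The elements of $\Gamma$ over $x$ and $y$ are
$1_x$, $g$, $g^{-1}$ and $1_y$. By continuity, for $t(\gamma)$ close to
$x$ or $y$ we can regard $s(\gamma)$ as a point of the half of $U$ which
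corresponds to the summand containing $\gamma$.

Let $K$ be the ring of germs, over $x$ or over $y$, of complex functions
on the set of composable pairs in two given summands of $C$. This ring is
reduced, and the two members of a pair define grouplike elements with
coefficients in $K$. By Proposition \ref{prop_components} and
(\ref{eq_reduced}), their product lies in $K\ten C$. This means that for
$p=t(\gamma)$ close to $x$ or $y$, the formula
\begin{equation}\label{eq_bilinear}
(\gamma\gamma')_l=\sum_{i,j}\mu_{ij}^l(p)\,\gamma_i\gamma'_j
\end{equation}
defines an element of $\Gamma$. Here the smooth functions $\mu_{ij}^l$
are the coordinates of $c_ic_j$ under a fixed linear projection onto $C$.

In the same way, germs of functions on $\Gamma$ give the inverses. The
groupoid axioms are finitely many identities between germs of functions
on composable strings, and they hold by Proposition
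\ref{prop_components}. Let $U_0$ be a small neighbourhood of $\{x,y\}$
over which they hold pointwise, and replace $U$ by
$\{p\in U_0\,|\,s(t^{-1}(p))\subset U_0\}$. Then $\Gamma$ is a groupoid
over $U$.

{\em Step 2: the isotropy of $\Gamma$ is trivial.} An isotropy group of
$\Gamma$ is a finite set of vectors close to the unit. By
(\ref{eq_bilinear}) its elements satisfy
$|\gamma^2-1-2(\gamma-1)|\leq c\,|\gamma-1|^2$. If $U$ is small, this
gives $|\gamma^2-1|\geq\frac32|\gamma-1|$, so the element farthest from
the unit is the unit itself. An arrow of $\Gamma$ is therefore determined
by its source and target.

{\em Step 3: the orbits form a smooth partition.} The trace of the
algebra $C^*$ is a smooth section $\tau$ of $C$, with
$\tau(p)=\sum_{t(\gamma)=p}n(\gamma)\gamma$ for positive integers
$n(\gamma)$. Hence the operator
\[
Tf(p)=\frac{1}{\dim C(p)}\sum_{t(\gamma)=p}n(\gamma)f(s(\gamma))
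\]
preserves $\C(U)$. On each orbit of $\Gamma$ it acts by a stochastic
matrix with positive rational entries, and only finitely many such
matrices occur. By the Perron-Frobenius theorem, $1$ is a simple
eigenvalue of each of them. Choose a rational polynomial $\pi$ with
$\pi(1)=1$ which vanishes to high order at all their other eigenvalues.
Then $\pi(T)$ preserves $\C(U)$, and on each orbit it is the average with
respect to the stationary distribution. These distributions have positive
rational weights with a common denominator, so they define a smooth
partition of $U$.

By Theorem \ref{theo_partition}, the branches which fix $x$ form a finite
group $W$, and there is a branch from $x$ to $y$. Linearize $W$ and
transport the chart by this branch. We may then assume that both halves
of $U$ are the same ball, and that the orbits of $\Gamma$ are the pairs
of copies of a $W$-orbit.

{\em Step 4: smooth grouplike elements.} Consider one of the four
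summands of $C$, and its trace $\tau$. For $w\in W$ let $\gamma_w(p)$ be
the unique arrow in this summand from $w^{-1}p$ to $p$. Choose a real
linear form $\ell$ whose transforms $w(\ell)$ are distinct, and put
\[
\tau_w=\prod_{w'\neq w}\big(\sigma(\ell)-w'(\ell)\big)\cdot\tau\;,\qquad
\psi_w=\prod_{w'\neq w}\big(w(\ell)-w'(\ell)\big)\;.
\]
The section $\tau_w$ is smooth, and outside finitely many hyperplanes it
equals $\psi_w\,n(\gamma_w)\gamma_w$. Thus $\tau_w/\psi_w$ is locally
bounded. As $\psi_w$ is a product of real linear forms, repeated use of
Hadamard's lemma shows that this quotient extends smoothly. Its counit is
a positive integer on a dense set, hence constant. Dividing by it, we get
a smooth section which is grouplike with source $w^{-1}p$ on a dense set,
and therefore everywhere. So $\gamma_w$ is smooth.

Conversely, a grouplike element of $A_g$ or of $A_{1_x}$ lies in $C$ by
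(\ref{eq_reduced}). Its source is a branch, so by Step 2 it is one of the
$\gamma_w$. This proves (i), and it identifies $W_x$ with $W$. The last
assertion of (ii) also follows from Step 2.

{\em Step 5: reflections.} From now on $C$ denotes the chosen
subcoalgebra of $H=A_{1_x}$. The algebra $C^*$ is local, and it is finite
and free over $\cO_x$. An element of $C^*$ which vanishes on $W$ vanishes
on all the nearby points of $\Gamma$, so it is nilpotent.

Let $\hat{\cO}$ be the ring of Taylor series at $x$. It follows that
$\hat{\cO}\ten C^*$ is a local Cohen-Macaulay ring, whose irreducible
components are copies of $\operatorname{Spec}\hat{\cO}$ indexed by $W$.
On the component of $w$ we have $\sigma(\ell)=w(\ell)$ for every linear
form $\ell$. Hence the components of $w$ and $w'$ can meet only over the
fixed subspace of $w'w^{-1}$. By Hartshorne's theorem \cite{Har62}, the
spectrum of a local Cohen-Macaulay ring is connected in codimension one.
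Therefore $W$ is generated by reflections, and (ii) is proved.

(iii) Let $H^{(0)}$ be the coradical of $H$. Since $H$ is free, the
elements of $H^{(0)}$ commute with $\cI$. The denominators in the
definition of $H^{(0)}$ can be chosen in $\cI$, so $H^{(0)}$ is a
subalgebra. The anchor embeds it into $\End_{\cI}(\cO_x)=N$. For a
reflection $r$, the section $1-r$ of $C$ vanishes on the mirror, so it is
divisible by $\alpha_r$. Hence $H^{(0)}=N$. By (\ref{eq_morita}), the map
$a\mapsto\sum_i\cu(af_i)\phi_i$ is a linear retraction of $H$ onto $N$.
Finally, $N\subset C$, and the kernel of $C^*\ra N^*$ is a finitely
generated nil ideal. Thus $C^\perp$ contains a power of $N^\perp$, and
$H$ is cocomplete over $N$.
\end{proof}

\subsection{The spectral groupoid and its Lie algebroid}

Let $A$ be a tame Hopf algebroid, and let $t\!:G\ra M$ be the \'etale
space of the sheaf of its grouplike elements. For a local section
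$\gamma$ of $t$, the homomorphism $f\mapsto\cu(\gamma f)$ is the
pull-back along a smooth map $s\circ\gamma$, which is a local
diffeomorphism by Proposition \ref{prop_local}. By Proposition
\ref{prop_components}, the product of $A$ makes $G$ an \'etale Lie
groupoid. This is the analogue of the spectral groupoid of \cite{Mrc07}.
The groups $W_x$ form a mirror structure on it, and
$A_g=A_{1_x}\gamma$ for any grouplike $\gamma\in A_g$. The coradicals of
the stalks therefore form a Hopf subalgebroid
\[
\cN(G,W)\subset A\;.
\]

The product of $A$ extends to $\cK\ten A$. Indeed, for $f\in\cO_x$ the
functional $\prod_w(\sigma(f)-w(f))$ vanishes on $N_x$, so it acts
locally nilpotently on $A_{1_x}$. If $f$ is a non-zero-divisor, right
multiplication by $f$ is thus invertible on $\cK_x\ten A_{1_x}$. Hence
$\cK_x\ten A_g$ is a right $\cK_y$-module for every $g$, as required. The
primitive elements of $\cK\ten A$ form a sheaf $\cP$ of Lie-Rinehart
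algebras over $\cK$, on which $G$ acts by conjugation. After clearing
denominators, a local section of $\cP$ acts on functions as a vector
field, so the anchor takes values in $\cK\ten TM$. We put
\[
\cL_x=\{X\in\cP_x\,|\,Xe_x\in A_x\}\;.
\]

\begin{prop}\label{prop_corner}
Let $A$ be a tame Hopf algebroid and $x\in M$. Put $H=A_{1_x}$.
\begin{enumerate}
\item [(i)] We have $\cK_x\ten H=\bigoplus_{w\in W}Qw$, where $Q$ is a
$\cK_x/k$-bialgebra which is cocomplete over $\cK_x$.
\item [(ii)] The algebra $D=\{d\in Q^W\,|\,de\in H\}$ is a projective
$\cI/k$-bialgebra, cocomplete over $\cI$. We have
$Q=\cK_x\ten_{\cI}D$ and $H=\cO_xDeN$.
\item [(iii)] If $H$ has finite rank, then $H=N$.
\item [(iv)] If $A$ is graded projective, then $\cL$ is a Lie algebroid
over $(G,W)$ and $D=\Univ(\cI,L_x)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\ell$ be a linear form with distinct transforms $w(\ell)$. Their
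differences are invertible in $\cK_x$. Hence $\cK_x\ten H$ is the direct
sum of the generalized eigenspaces $Q_w$ of $\sigma(\ell)$, with
eigenvalues $w(\ell)$. They are subcoalgebras, and by Proposition
\ref{prop_local}(iii) we have $Q_w=\bigcup_n(\cK_xw)^{(n)}$. It follows
that $Q_w=Q_1w=wQ_1$. The summand $Q=Q_1$ consists of the elements killed
by a power of $\operatorname{ad}\ell$, so it is a subalgebra.

(ii) By (i) we have $eHe=De$. This is a direct summand of $H$, so $D$ is
projective over $\cI$. From (\ref{eq_morita}) we get
$He=\cO_x\ten_{\cI}De$ and $H=HeN=\cO_xDeN$. Since $Qe=\cK_x\ten He$, we
also get $Q=\cK_x\ten_{\cI}D$.

The map $uw\mapsto u$ is a homomorphism of coalgebras $\cK_x\ten H\ra Q$
which sends $H$ onto $\cO_xD$. Thus $\cm(D)$ lies in
$\cO_x\ten_{\cI}(D\ten_{\cI}D)$. Being $W$-invariant, it lies in
$D\ten_{\cI}D$. Similarly, $\cu(D)\subset\cI$. The bialgebra axioms and
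cocompleteness are inherited from $Q$.

(iii) In this case $Q=\cK_x^{(n)}$ for some $n$. Suppose that
$Q\neq\cK_x$. As the ideal $J=\cK_x^\perp$ of $Q^*$ acts nilpotently,
some $b\in Q$ is killed by $J^2$ but not by $J$. Then $X=b-\cu(b)$ is a
nonzero primitive element. The image of $X^{n+1}$ in
$(Q/\cK_x)^{\ten(n+1)}$ is $(n+1)!\,X^{\ten(n+1)}$. This is nonzero,
because $Q/\cK_x$ is projective and $\cK_x$ is reduced, and we have a
contradiction. So $Q=\cK_x$, and $H$ equals its coradical.

(iv) Let $Q_n$ and $D_n$ denote the filtrations $\cK_x^{(n)}$ of $Q$ and
$\cI^{(n)}$ of $D$. The modules $H/N$ and $D/\cI$ are projective, so
$N^{(n)}=H\cap\bigoplus_wQ_nw$ and $D_n=D\cap Q_n$. Therefore
\[
D_{n+1}/D_n\cong e\,(N^{(n+1)}/N^{(n)})\,e\;,
\]
which is projective over $\cI$. By the theorem of Moerdijk and Mr\v{c}un,
$D=\Univ(\cI,L)$ for a Lie-Rinehart algebra $L$ which is free over the
local ring $\cI$. By (ii) we have $\cP_x=\cK_x\ten_{\cI}L$ and
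$\cL_x=\cP_x\cap\cO_xD=\cO_x\ten_{\cI}L$. In particular, $L=L_x$.

It remains to see that $\cL$ is a subsheaf of $\cP$. Let $X\in\cL_x$, let
$p$ be near $x$, and let $e'$ be the average of the stabilizer of $p$ in
$W_x$. The germ of $Xe_x$ at $p$ lies in $A_p$, and its component in
$A_{1_p}$ is a nonzero scalar multiple of $Xe'$. Hence
$Xe_p=Xe'e_p\in A_p$.
\end{proof}

Thus for any tame Hopf algebroid, the component $A_{1_x}$ is a matrix
algebra of size $|W_x|$ over a cocomplete bialgebra on the quotient by
$W_x$. Graded projectivity is used only to identify this bialgebra with
an enveloping algebra.

\subsection{The structure theorem}

Let $A$ be tame and graded projective, and let $\cQ$ be the sheaf
associated to its spectral triple $(G,W,\cL)$. The inclusions of $\cP$
and $G$ define a multiplicative map of sheaves of coalgebras
\[
\Theta_A\!:\cQ\ra\cK\ten A\;.
\]

\begin{theo}\label{theo_main}
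Let $A$ be a locally free cocommutative Hopf $\Cc(M)$-algebroid over
$\CC$, or one over $\RR$ with pointed fibers.
\begin{enumerate}
\item [(i)] $A$ is isomorphic to the nil-Hecke algebroid $\cN(G,W)$ of an
\'etale Lie groupoid with a mirror structure if and only if the
irreducible components of all its fibers are finite dimensional.
\item [(ii)] $A$ is isomorphic to a twisted tensor product if and only if
it is tame and graded projective. In this case $\Theta_A$ restricts to an
isomorphism of Hopf algebroids
\[
(G,W)\ltimes\Univ(\cL)\ra A\;.
\]
\end{enumerate}
The triple $(G,W,\cL)$ is determined by $A$ up to isomorphism.
\end{theo}
\begin{proof}
In both parts the conditions are necessary, by Subsection
\ref{sub_mirrors} and Proposition \ref{prop_product}.

(i) Each component of $A$ has finite rank, so $A$ is tame. By Proposition
\ref{prop_corner}(iii) we have $A_{1_x}=N_x$ for all $x$. Since
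$A_g=A_{1_x}\gamma$, the inclusion $\cN(G,W)\subset A$ is an equality on
every stalk.

(ii) By Proposition \ref{prop_corner} and the PBW-theorem, $\Theta_A$
maps $\cU_xW_x$ isomorphically onto $\cK_x\ten A_{1_x}$, and it maps
$H_x=\cO_x\Univ(\cI_x,L_x)e_xN_x$ onto $A_{1_x}$. By Proposition
\ref{prop_local}, the components of $A_x$ are the $A_{1_x}\gamma$, one
for each coset $W_x\gamma$ in $t^{-1}(x)$. Hence $\Theta_A$ restricts to
an isomorphism $\cA_x\ra A_x$ for every $x$.

For the last assertion we compute the spectral triple of a twisted tensor
product. The grouplike elements of $H_x$ lie in $N_x$. By Proposition
\ref{prop_local} they act as distinct linear maps in a chart, so they are
linearly independent. As $N_x$ has rank $|W_x|$, they are exactly the
elements of $W_x$. This recovers $G$ and $W$. The primitive elements of
$\cQ_x$ form the module $\cK_x\ten\cL_x$, and those with $Xe_x\in H_x$
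form $\cL_x$.
\end{proof}

\begin{cor}
Let $M$ be connected, and let $A$ be a cocommutative complex Hopf
$\Cc(M)$-algebroid whose underlying sheaf is a vector bundle of rank
$m$. Then $A\cong\cN(G,W)$, where the target map of $G$ is an $m$-fold
covering. In particular, $G$ is an orbifold groupoid. If $M$ is simply
connected, then $G=F\ltimes M$ for a group $F$ of order $m$.
\end{cor}
\begin{proof}
By Theorem \ref{theo_main}(i) we have $A\cong\cN(G,W)$, and the rank of
$A_x$ is the number of arrows with target $x$. These $m$ arrows form a
basis of $\cK_x\ten A_x$. Since $A$ is a vector bundle, they also form a
basis over $\cK$ at the nearby points. They therefore trivialize $t$ near
$x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGG73}
I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, Schubert cells and
cohomology of the spaces $G/P$. {\em Russian Math. Surveys} 28 (1973),
no. 3, 1--26.

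\bibitem{BuRe02}
V. M. Buchstaber, E. G. Rees, The Gelfand map and symmetric products.
{\em Selecta Math.} 8 (2002), 523--535.

\bibitem{Car07}
P. Cartier, A primer of Hopf algebras. {\em Frontiers in number theory,
physics, and geometry II}, Springer, 2007, 537--615.

\bibitem{CrSt13}
M. Crainic, I. Struchiner, On the linearization theorem for proper Lie
groupoids. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013), 723--746.

\bibitem{Dem73}
M. Demazure, Invariants sym\'etriques entiers des groupes de Weyl et
torsion. {\em Invent. Math.} 21 (1973), 287--301.

\bibitem{EtWa14}
P. Etingof, C. Walton, Semisimple Hopf actions on commutative domains.
{\em Adv. Math.} 251 (2014), 47--61.

\bibitem{Gar59}
L. G\aa rding, An inequality for hyperbolic polynomials. {\em J. Math.
Mech.} 8 (1959), 957--965.

\bibitem{Gos20}
D. Goswami, Non-existence of genuine (compact) quantum symmetries of
compact, connected smooth manifolds. {\em Adv. Math.} 369 (2020), 107181.

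\bibitem{Har62}
R. Hartshorne, Complete intersections and connectedness. {\em Amer. J.
Math.} 84 (1962), 497--508.

\bibitem{HaLa13}
F. R. Harvey, H. B. Lawson, G\aa rding's theory of hyperbolic
polynomials. {\em Comm. Pure Appl. Math.} 66 (2013), 1102--1128.

\bibitem{Hil82}
H. Hiller, {\em Geometry of Coxeter groups}. Pitman, 1982.

\bibitem{KalMrc13}
J. Kali\v{s}nik, J. Mr\v{c}un, A Cartier-Gabriel-Kostant structure
theorem for Hopf algebroids. {\em Adv. Math.} 232 (2013), 295--310;
arXiv:1012.6010.

\bibitem{KoKu86}
B. Kostant, S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a
Kac-Moody group $G$. {\em Adv. Math.} 62 (1986), 187--237.

\bibitem{KrMa24}
U. Kr\"ahmer, M. Mahaman, The ring of differential operators on a
monomial curve is a Hopf algebroid. arXiv:2405.08490.

\bibitem{Lan20}
C. Lange, Orbifolds from a metric viewpoint. {\em Geom. Dedicata} 209
(2020), 43--57.

\bibitem{MeRa20}
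R. A. E. Mendes, M. Radeschi, Laplacian algebras, manifold submetries,
and the inverse invariant theory problem. {\em Geom. Funct. Anal.} 30
(2020), 536--573.

\bibitem{MoMrc10}
I. Moerdijk, J. Mr\v{c}un, On the universal enveloping algebra of a Lie
algebroid. {\em Proc. Amer. Math. Soc.} 138 (2010), 3135--3145;
arXiv:0801.3929.

\bibitem{Mrc07}
J. Mr\v{c}un, On duality between \'etale groupoids and Hopf algebroids.
{\em J. Pure Appl. Algebra} 210 (2007), 267--282.

\bibitem{Nic85}
W. D. Nichols, The Kostant structure theorems for $K/k$-Hopf algebras.
{\em J. Algebra} 97 (1985), 313--328.

\bibitem{Rin63}
G. S. Rinehart, Differential forms on general commutative algebras. {\em
Trans. Amer. Math. Soc.} 108 (1963), 195--222.

\bibitem{Sch00}
P. Schauenburg, Duals and doubles of quantum groupoids ($\times_R$-Hopf
algebras). {\em Contemp. Math.} 267 (2000), 273--299.

\bibitem{Sch75}
G. W. Schwarz, Smooth functions invariant under the action of a compact
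Lie group. {\em Topology} 14 (1975), 63--68.

\bibitem{Skr04}
S. Skryabin, Invariants of finite Hopf algebras. {\em Adv. Math.} 183
(2004), 209--239.

\end{thebibliography}

\end{document}
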